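# Proof of the $L$- and $E$-band structure of antiferromagnetic Heisenberg rings with large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The description of even antiferromagnetic Heisenberg rings by a rotational $L$-band and a spin wave $E$-band has rested on numerics, spin wave theory, and neutron scattering on individual molecules. It is proved here for rings of $N$ spins $s$ with small $(\ln N)/s$. The Landé rule holds with the classical coefficient for every total spin, and no other level lies below an energy of order $Js/(N\ln N)$. The oscillator strengths, the spin wave energies, and the selection rule follow as well. The lowest transition exhausts the sum rule if and only if $(\ln N)/s\to0$.

---

Molecular wheels are rings of exchange-coupled metal ions, small enough for single quantum levels to be resolved. Their magnetization steps led to the notion of a rotational band [1,2], the finite-size form of the rotating Néel vector of Anderson [3]. Waldmann *et al.* [4] observed this $L$-band in the wheel Cr$_8$ by neutron scattering. They also found the spin wave $E$-band and the selection rule proposed in Ref. [5], which forbids transitions to all remaining states. The picture has since been tested on CsFe$_8$ and Fe$_{18}$ [6].

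Without anisotropy, the Hamiltonian is

$$
H=J\sum_{l=1}^N\mathbf S_l\cdot\mathbf S_{l+1},\qquad J>0,\tag{1}
$$

with spin length $s$, even $N\ge4$, and $\mathbf S_{N+1}=\mathbf S_1$. Let $E(S)$ be the lowest energy with total spin $S$. By the Lieb–Mattis theorem [7], it belongs to a single multiplet $|S,M\rangle$ and increases with $S$, and the shift quantum number alternates between $0$ and $N/2$. These multiplets form the $L$-band. The intensity of transitions out of them is

$$
\mu_{S,q}(d\omega)=\frac1{2S+1}\sum_{M,\alpha,\nu}|\langle\nu|S^\alpha_k|S,M\rangle|^2\,\delta\big(\omega-E_\nu+E(S)\big)\,d\omega ,\tag{2}
$$

where $\mathbf S_k=N^{-1/2}\sum_le^{ikl}\mathbf S_l$ and $k=2\pi q/N$. Summed over $q$, the total intensity is $Ns(s+1)$.

The rigorous results known so far fall short of the $L$- and $E$-band picture. The bounding parabolas of Ref. [8] are offset by much more than the low level spacings. Long-range order gives upper bounds of order $S^2/N$ without the sharp coefficient [9]. Gaussian domination [10] implies $E(S)-E(0)\ge2JS^2/N$, which misses the singlet–triplet gap by a factor of two. Sum rules bound spin wave energies from above [11]. The recent Lee–Yang gap bounds vanish in zero field [12], and the singlet gap of Ref. [13] concerns dense graphs. The Haldane gap [14] belongs to the opposite regime of fixed $s$ and long rings.

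This work proves the picture, with $\eta=(\ln N)/s$ as the only small parameter. The ring may thus be exponentially long in $s$.

**Theorem.** *There are absolute constants $c,C>0$ such that (A)–(C) hold for $\eta\le c$, and (D) and (E) hold as stated.*

*(A) For all $1\le S\le Ns$,*
$$
1-C\eta^{1/5}\le\frac{E(S)-E(0)}{2JS(S+1)/N}\le1+C\eta .
$$

*(B) Every level outside the $L$-band lies at least $Js/(1000\,N\ln N)$ above $E(0)$.*

*(C) At $q=N/2$, in units of $Ns(s+1)$, the $L$-band transitions $S\to S+1$ and $S\to S-1$ have intensities $\frac{S+1}{2S+1}$ and $\frac S{2S+1}$, up to $C(S+1)\sqrt\eta$. All other transitions together have intensity at most $C(S+1)^2\eta$.*

*(D) Let $\epsilon(q)=2Js|\sin k|$. For fixed $S$ and bounded continuous $\varphi$, as $\eta\to0$,*
$$
\max_{q\ne0,N/2}\left|\frac1{s|\tan(k/2)|}\int\varphi\Big(\frac\omega{\epsilon(q)}\Big)\mu_{S,q}(d\omega)-\varphi(1)\right|\to0 .
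$$

*(E) For all $N$ and $s$, the ground state intensity at $q=N/2$ is at most $Ns(s+1)[1-c\min(\eta,1)]$.*

Part (C) contains the rule $f_S\propto S+1$ for the oscillator strengths [5]. Part (D) gives the energies and intensities of the $E$-band. Together they are the selection rule, since at $q=0$ the scattering is elastic. Two steps of the proof appear to be new: a chessboard estimate with unequal spin lengths, and a reflection that doubles an auxiliary spin.

From here on $J=1$, $\sigma=\sqrt{s(s+1)}$, and $X=S(S+1)$. The constants $c,C$ may change from line to line. Note that $\eta\ge1/s$. With $\mathbf S_A,\mathbf S_B$ the spins of the even and odd sublattices, put

$$
\mathbf n=\frac{\mathbf S_A-\mathbf S_B}{N\sigma},\qquad h=\frac N2[H-E(0)],\qquad e(S)=\frac N2[E(S)-E(0)].
$$

The Landé rule then reads $e(S)=X$. Let $Y=\sum_l(S_l^xS_{l+1}^x+S_l^yS_{l+1}^y)$. The Cauchy–Schwarz inequality gives

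$$
\mathbf n^2\le1,\qquad\|H\|\le N\sigma^2,\qquad\pm Y\le N\sigma^2(1-n_z^2)\le2N\sigma^2(1-n_z).\tag{3}
$$

The basic tool is the reflection inequality [10,15]. Regard a state of two subsystems as an operator $\Psi$ from the second Hilbert space to the first. For Hermitian $A_i,B_{ia}$ on space $i$, let

$$
\mathcal E_{12}(\Psi)=\operatorname{tr}\Psi^\dagger A_1\Psi+\operatorname{tr}\Psi A_2\Psi^\dagger-\sum_a\operatorname{tr}\Psi^\dagger B_{1a}\Psi B_{2a}.
$$

The singular value decomposition of $\Psi$ and $2|xy|\le|x|^2+|y|^2$ yield

$$
\mathcal E_{12}(\Psi)\ge\tfrac12\mathcal E_{11}\big(\sqrt{\Psi\Psi^\dagger}\big)+\tfrac12\mathcal E_{22}\big(\sqrt{\Psi^\dagger\Psi}\big).\tag{4}
$$

This applies to a ring cut at two opposite bonds. The halves are identified by reflection combined with time reversal, which preserves the staggered spins $(-1)^l\mathbf S_l$.

For real $a_l,g_l,\beta$, put $\mathbf v_l=a_l(-1)^l\mathbf S_l+g_l\mathbf e_z$. Then the chessboard estimate [16] reads

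$$
\tfrac12\sum_l(\mathbf v_l-\mathbf v_{l+1})^2-\beta n_z\ \ge\ \frac1N\sum_l\min\operatorname{spec}\big[a_l^2(H+N\sigma^2)-\beta n_z\big].\tag{5}
$$

To see this, minimize the ground energy of the left side minus the right side over all sequences built from the given pairs $(a_l,g_l)$. By Eq. (4), both reflections of a minimizer are minimizers. Reflecting repeatedly at the end of a run of equal pairs produces a constant minimizer, for which the difference is zero.

Let $u$ be a real normalized mode, $u_{l-1}+u_{l+1}=2u_l\cos k$, and let $\mathbf S[u]=\sum_lu_l\mathbf S_l$. The choice $a_l=1$, $\beta=0$, $g_l=-\lambda(-1)^lu_l$ gives Gaussian domination [10],

$$
H-E(0)\ge(1+\cos k)\big(2\lambda S^\alpha[u]-\lambda^2\big),\qquad\lambda\in\mathbb R .\tag{6}
$$

At $k=0$ this implies $h\ge(S^z)^2$, and hence

$$
h\ge S^2\quad\text{on states of total spin }S.\tag{7}
$$

Multiply Eq. (6) on both sides by $(2\pi\theta)^{-1/4}\exp[-(S^z[u]-\lambda)^2/4\theta]$ and integrate over $\lambda$. The last bracket becomes $S^z[u]^2-\theta$. In $H$, the transverse part of bond $l$ is multiplied by $\exp[-(u_l-u_{l+1})^2/8\theta]$, which adds at most $\sigma^2(1-\cos k)/4\theta$. Optimizing $\theta$ gives an operator form of the infrared bound,

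$$
(1+\cos k)\,S^\alpha[u]^2\le H-E(0)+\sigma|\sin k| .\tag{8}
$$

In a real mode basis, the modes with $k\ne\pi$ satisfy $\sum\mathbf S[u]^2=N\sigma^2(1-\mathbf n^2)$. Moreover $\sum(1+\cos k)^{-1}=(N^2-1)/6$ and $\sum|\tan(k/2)|\le(2/\pi)N\ln N$. Therefore

$$
1-\mathbf n^2\le2\eta+h/\sigma^2 .\tag{9}
$$

Let $j\le j_0=Ns/2$ be the quantum number of $\mathbf S_A$, and put $\zeta=1-2j/(N\sigma)\in[0,1]$. From $\mathbf n^2\le\frac12+2\mathbf S_A^2/(N\sigma)^2$ one obtains $\zeta\le2(1-\mathbf n^2)+1/(N\sigma)$. Thus

$$
\langle1-\mathbf n^2\rangle\le3\eta,\qquad\langle\zeta\rangle\le7\eta\qquad\text{whenever }\langle h\rangle\le1/\eta .\tag{10}
$$

The upper bound in (A) is obtained by recoupling the exact ground state. Write it as $\psi_0=\sum_j\xi_j\otimes|j,j;0,0\rangle$. Here $|j,j;S,M\rangle$ denotes two sublattice spins $j$ coupled to spin $S$, and $\xi_j$ carries all other quantum numbers. Let $w(j)$ vanish for $j\le j_0/2$, equal one for $j\ge3j_0/4$, and be linear in between. For $S\le j_0/2$ take the trial states

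$$
\chi_{SM}\propto\sum_jw(j)\,\xi_j\otimes|j,j;S,M\rangle .\tag{11}
$$

By Eq. (10), the range $j\le3j_0/4+1$ has probability $O(\eta)$ in $\psi_0$, so the sum has squared norm $1-O(\eta)$.

On singlets, $H=H^{(0)}+H^{(1)}$, where $H^{(0)}$ preserves $j$ and $H^{(1)}$ changes it by one. The cutoff costs

$$
\langle w\psi_0|H-E(0)|w\psi_0\rangle=-\sum_j[w(j)-w(j-1)]^2\operatorname{Re}\langle\xi_j|H^{(1)}|\xi_{j-1}\rangle\le C\eta/N .
$$

Since $H$ is a sum of scalar products of vectors on $A$ and $B$, recoupling from spin $0$ to spin $S$ multiplies its blocks by ratios of $6j$ symbols [17]:

$$
r_{jj}=1-\frac X{2j(j+1)},\qquad r_{j,j-1}^2=\Big[1-\frac X{2j(2j+1)}\Big]\Big[1-\frac X{2j(2j-1)}\Big],\qquad r_{j,j-1}\ge0.
$$

Recoupling therefore adds the energy

$$
-\frac X2\Big\langle\frac wj\psi_0\Big|H^{(0)}+\tfrac12H^{(1)}\Big|\frac wj\psi_0\Big\rangle+O\Big(\frac{N\sigma^2X}{j_0^3}\Big).
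$$

The operator here is the mean of $H$ and $H^{(0)}$, so its norm is at most $N\sigma^2$. Equation (10) gives $\langle w^2/j^2\rangle\le4(1+C\eta)/(N\sigma)^2$. Altogether,

$$
\langle h\rangle_\chi\le X+C(X+1)\eta .\tag{12}
$$

For $S>j_0/2$, the state $|j_0,j_0;S,M\rangle$ has energy at most $2X/N-Ns^2$. With $E(0)\ge-N\sigma^2$ this gives $e(S)\le X(1+8/s)$. The upper bound in (A) is proved.

To exclude further low levels, the Néel vector is pinned by a weak staggered field. Let $G(t)$ be the ground energy of

$$
h_t=h+2t^2(1-n_z),\qquad t\ge1 .
$$

The commutators $[S^x,n_y]=-[S^y,n_x]=in_z$ imply $\mathbf S^2+\kappa^2(n_x^2+n_y^2)\ge2\kappa n_z$. With $\kappa=t-1$ and Eq. (3), this gives $\mathbf S^2+2t^2(1-n_z)\ge2(t-1)$. Equation (7) gives $h\ge(1-b)\mathbf S^2-1/(4b)$ for $0<b<1$. Taking $b=(8t)^{-1/2}$,

$$
G(t)\ge2t-2-\sqrt{2t}.\tag{13}
$$

Now apply Eq. (5) with unequal spin lengths,

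$$
a_l=1+(-1)^l\lambda,\qquad g_l=-(-1)^l\frac\nu N,\qquad\beta=\frac{4t^2}N,\qquad\lambda=\frac\nu{N\sigma},\quad|\lambda|\le1.
$$

Its left side equals

$$
(1-\lambda^2)H+(1+\lambda^2)N\sigma^2-\frac{4\nu}N(S^z+\nu n_z)+\frac{2\nu^2}N-\frac{4t^2}Nn_z .
$$

Subtract $(1+\lambda^2)[E(0)+N\sigma^2]$ from both sides, use $-E(0)\le N\sigma^2$, multiply by $N/2$, and add $2t^2$. The result is

$$
h_T-2\nu S^z\ge(1-|\lambda|)^2G(t),\qquad T^2=t^2+\nu^2 .\tag{14}
$$

Fix $T=1/(200\eta)$, $t=0.8T$, and $\nu=\pm0.6T$. For small $\eta$, Eqs. (13) and (14) give

$$
h_T\ge(1.5+1.2|M|)\,T\qquad\text{for }S^z=M\ne0 .\tag{15}
$$

The second level with $M=0$ cannot lie below both of the lowest levels with $M=\pm1$. This is shown by the Lee–Yang method [12,18].

Split each spin into $2s$ spins $\frac12$, and rotate sublattice $B$ by $\pi$ about $z$. In each sector the ground state is then unique and has positive coefficients [7]. It is therefore symmetric within each site, and it suffices to treat the enlarged system.

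Encode a configuration by the product of variables $z_a$ over its up spins. A polynomial is called stable if it has no zero with all $\operatorname{Im}z_a>0$. Two known facts are needed.

- A real operator on multiaffine polynomials generates a semigroup preserving real stable polynomials if it has differential order at most two and its second-order coefficients are nonpositive for real arguments (Theorem 1.1 of Ref. [18]).
- The nonzero coefficients of a real homogeneous stable polynomial have one sign (Theorem 6.1 of Ref. [19]).

Each bond contributes to $-H$ the operator

$$
-\tfrac14+\tfrac12(z_a+z_b)(\partial_a+\partial_b)-\tfrac12(z_a+z_b)^2\partial_a\partial_b ,
$$

and the field is of first order. Hence $e^{-\tau h_T}$ preserves stability for $\tau\ge0$.

Let $\Omega$ be the ground state with $M=0$. Suppose that the next level $G'$ of that sector lies below all levels with $M=\pm1$. The complement of $\Omega$ in the sector is spanned by vectors $R(z_a-\kappa z_b)$, where $R$ is a monomial in the other variables and $\kappa>0$ is fixed by orthogonality to $\Omega$. One of them has a nonzero projection $\phi$ on the level $G'$. The polynomial

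$$
R(z_a-\kappa)(z_b+1)=Rz_az_b+R(z_a-\kappa z_b)-\kappa R
$$

is stable, and its image under $e^{-\tau(h_T-G')}$ tends to $\phi$ as $\tau\to\infty$. By Hurwitz's theorem $\phi$ is stable, so its coefficients have one sign. This contradicts $\phi\perp\Omega$. With Eq. (15), it follows that

$$
h_T\ge2.7\,T\quad\text{on the complement of }\Omega .\tag{16}
$$

The field can now be removed. Suppose that two multiplets with the same $S$ have $h\le\Gamma=T/10$. Put $f=e^{\delta S_A^z}$ with $\delta=2T/(N\sigma)$. Some linear combination of the two multiplets has its $M=0$ member orthogonal to $f\Omega$. Let $\rho$ be the normalized projector on this combination, and let $\langle\cdot\rangle_f$ denote the average in $f\rho f/\operatorname{tr}\rho f^2$. Equation (16) gives $\langle h_T\rangle_f\ge2.7T$.

On the other hand,

$$
fhf=\tfrac12(f^2h+hf^2)-\tfrac N2(\cosh\delta-1)\,fYf .
$$

Because $\rho$ and $h$ are rotationally invariant, $f^2$ may be replaced in their traces by its rotational average

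$$
F(j)=\frac{\sinh(2j+1)\delta}{(2j+1)\sinh\delta}.
$$

This function satisfies $0\le d\ln F/dj\le2\delta$. Jensen's inequality and Eq. (10) give $\operatorname{tr}\rho F\ge F(j_0)e^{-14T\eta}$, while $|\operatorname{tr}\rho Fh|\le F(j_0)\Gamma$. With Eq. (3),

$$
\langle h_T\rangle_f\le1.1\,\Gamma+4.1\,T^2\langle1-n_z\rangle_f,\qquad1-n_z=\zeta+\frac{2(j-S_A^z)+S^z}{N\sigma}.
$$

The three contributions are bounded as follows.

- Since $F$ increases and $\zeta$ decreases with $j$, $\langle\zeta\rangle_f\le\operatorname{tr}\rho\zeta\le7\eta$.
- For given $j$, the values $m$ of $S^z_A$ have weights $e^{2\delta m}$, so $\langle j-S_A^z\rangle_f\le1/(2\delta)$.
- Equation (15) gives $\langle S^z\rangle_f\le\langle h_T\rangle_f/T$.

Hence $\langle h_T\rangle_f\le2.31\,T+0.01\langle h_T\rangle_f$, a contradiction. Each spin sector thus has at most one multiplet with $h\le\Gamma=1/(2000\eta)$. This proves (B).

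The matrix elements follow from this gap. By Eq. (12) and (B), the normalized trial states obey, with suitable phases,

$$
\big\|\,|S,M\rangle-\chi_{SM}\big\|\le C(S+1)\sqrt\eta .\tag{17}
$$

For (C) one may assume $(S+1)^2\eta\le1$, since otherwise the claim is trivial. On $|j,j;S,M\rangle$ the vector $\mathbf n$ changes $S$ by $\pm1$ only. Its matrix elements are Clebsch–Gordan coefficients times amplitudes whose sign does not depend on $j$. The squared amplitudes, summed over components, are [17]

$$
\frac{S+1}{2S+1}\,\frac{(2j+1)^2-(S+1)^2}{N^2\sigma^2},\qquad\frac S{2S+1}\,\frac{(2j+1)^2-S^2}{N^2\sigma^2}.
$$

By Eq. (10), the second factors may be replaced by one, with an error $O(\sqrt\eta)$ in the norm of $n_\alpha\chi_{SM}$. What remains is a combination of the $\chi_{S\pm1,M'}$ with the weights stated in (C). Equation (17) and $\|n_\alpha\|\le1$ complete the proof of (C).

The lower bound in (A) requires replacing $S^2$ in Eq. (7) by $S(S+1)$. The two agree to leading order at large $S$, and a reflection transfers this agreement to small $S$.

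Couple the multiplet $|S,M\rangle$ and an auxiliary spin $\mathbf I$ of length $S$ to a singlet $\Psi$. Assign $\mathbf I$ to the left half of the ring and apply Eq. (4). The operator $\varrho=\Psi\Psi^\dagger$ is rotationally invariant. Thus $\Phi=\varrho^{1/2}$ is a normalized singlet of the ring and two auxiliary spins, which act as $\mathbf I\Phi$ and $-\Phi\mathbf I$. In $\Phi$ the ring has spins $S'\le2S$ with probabilities $p_{S'}$, and

$$
e(S)\ge\tfrac12\sum_{S'}p_{S'}e(S'),\qquad\sum_{S'}p_{S'}S'(S'+1)=\sum_\alpha\|[I^\alpha,\Phi]\|_2^2=2X-2K .\tag{18}
$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm and $K=\sum_\alpha\operatorname{tr}\Phi I^\alpha\Phi I^\alpha\ge0$.

The term $K$ is small because $\mathbf I$ is nearly perpendicular to the spins of the ring. Let $1\le S\le\eta^{-1/4}$, and let $\Psi_\chi$ be the singlet built from $\chi_{SM}$. The two sublattice spins have equal length in this state, so $\mathbf I\cdot\mathbf n\,\Psi_\chi=-\mathbf n\cdot\mathbf S\,\Psi_\chi=0$. The site average of $[(-1)^l\mathbf S_l-\sigma\mathbf n]^2$ is $\sigma^2(1-\mathbf n^2)$. By Eq. (10), some site $l$ therefore satisfies

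$$
\|\mathbf I\cdot\mathbf S_l\,\Psi_\chi\|^2\le3X\sigma^2\eta .
$$

Choose the cut so that this site is in the left half. Let $\Pi$ project onto total spin $s$ of the pair $\mathbf I,\mathbf S_l$. Outside the range of $\Pi$ one has $|\mathbf I\cdot\mathbf S_l|\ge s-X/2\ge s/2$. With Eq. (17),

$$
\|\Phi-\Pi\Phi\Pi\|_2\le2\|(1-\Pi)\Psi\|\le CS\sqrt\eta .
$$

The projection theorem gives $\Pi\mathbf I\Pi=(X/2\sigma^2)\,\Pi(\mathbf I+\mathbf S_l)$, whose components have norm at most $X/2s$. Hence $K\le3(X/2s)^2+CS^3\sqrt\eta\le CS^3\sqrt\eta$.

Now let $D(S)=X-e(S)$, so that $D(0)=0$. Equations (7) and (18) say that

$$
D(S)\le S,\qquad D(S)\le\tfrac12\sum_{S'}p_{S'}D(S')+K .
$$

Let $\Lambda$ be the maximum of $D(S)/X^{9/10}$ over $S\ge1$, attained at $S$. There is nothing to prove unless $\Lambda>0$. If $S>\eta^{-1/4}$, the first inequality gives $\Lambda\le S^{-4/5}\le\eta^{1/5}$. Otherwise the second inequality and the concavity of $X^{9/10}$ give

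$$
\Lambda\le2^{-1/10}\Lambda+CS^{6/5}\sqrt\eta\le2^{-1/10}\Lambda+C\eta^{1/5}.
$$

In both cases $\Lambda\le C\eta^{1/5}$. This completes the proof of (A).

The $E$-band is identified by showing that sum rules of the type used in Ref. [11] become saturated once the direction of $\mathbf n$ is selected. Fix $S$, keep $\Psi$ as above, and consider any sequence of rings and wave numbers $0<k<\pi$ with $\eta\to0$. For a real mode $u$ of wave number $k$, put

$$
\mathbf Q=\frac{\mathbf S[u]}{\sqrt{s\tan(k/2)}},\qquad\mathbf P=\frac{\mathbf S[(-1)^lu]}{\sqrt{s\cot(k/2)}},\qquad W=\frac{H-E(0)}{\epsilon(q)} .
$$

Since $N\epsilon\ge8s$, the eigenvalue of $W$ on $\Psi$ tends to zero. Let $\mu$ be the spectral measure of $W$ in $Q^\alpha\Psi$, summed over $\alpha$. By translation and reflection invariance, it is the rescaled measure in (D), up to this vanishing shift.

Three bounds hold for $\mathbf Q$, and likewise for $\mathbf P$:

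$$
(Q^\alpha)^2\le2W+\frac\sigma s,\qquad\int\omega\,d\mu\le1+o(1),\qquad Q^\alpha\frac1{W+g}Q^\alpha\le\frac{W+g}{2g}\quad(g>0).\tag{19}
$$

The first is Eq. (8). The second is the double commutator sum rule, together with

$$
-\sum_l(u_l-u_{l+1})^2\langle\mathbf S_l\cdot\mathbf S_{l+1}\rangle\le2\sigma^2(1-\cos k).
$$

The third follows from Eq. (6) in the form $\pm\sqrt{2g}\,Q^\alpha\le W+g$.

Functions of $n_z$ commute asymptotically with all these operators. For $U=e^{iyn_z}$ and $\gamma=2/(N\sigma)$,

$$
U^\dagger WU-W=(\cos\gamma y-1)\,Y/\epsilon+Z\sin\gamma y ,
$$

where $Z$ is Hermitian and independent of $y$. The first term has norm at most $y^2/4s$. Positivity of $U^\dagger WU$ at $y=\pm\sqrt s$ gives $\pm Z\sin(\gamma\sqrt s)\le W+\frac14$. For fixed $y$ it follows that

$$
\pm(U^\dagger WU-W)\le O(s^{-1/2})(W+1).
$$

Thus $\|[U,(W+1)^{-1}]\|\to0$. By polynomial approximation, $\|[U,\varphi(W)]\|\to0$ for every continuous $\varphi$ with a limit at infinity. Furthermore, $U$ rotates the sublattices by the angles $\pm y/(N\sigma)$, and $\tan(k/2),\cot(k/2)\le N$. Hence $[U,Q^\alpha]\Psi\to0$ and $[U,P^\alpha]\Psi\to0$.

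Let $f$ now be a real trigonometric polynomial in $n_z$, with $\frac12\int_{-1}^1f^2dy=1$, and put $m=\frac12\int_{-1}^1yf^2dy$. Then $\langle f\Psi|W|f\Psi\rangle\to0$. By Eq. (10) and translation invariance, for every $l$,

$$
\|[(-1)^lS_l^z/\sigma-n_z]\Psi\|^2\le3\eta .\tag{20}
$$

For $\varphi$ of compact support, consider the scalar operator $\mathcal B=\sum_\alpha Q^\alpha\varphi(W)Q^\alpha$. By Eq. (19), $\mathcal B\Psi$ stays bounded. The commutator estimates and Eq. (20) give

$$
\langle f\Psi|\mathcal B|f\Psi\rangle=\langle f^2(S_N^z/\sigma)\Psi|\mathcal B\Psi\rangle+o(1)=\int\varphi\,d\mu+o(1).\tag{21}
$$

The last step holds because the rotational average of a single-spin operator is its normalized trace, which tends to one here. In the same way $\|f\Psi\|\to1$, and

$$
\langle f\Psi|[Q^x,P^y]|f\Psi\rangle=\frac is\sum_lu_l^2(-1)^l\langle f\Psi|S_l^z|f\Psi\rangle\to im .\tag{22}
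$$

The measures $\mu$ are tight by Eq. (19). The spectral measures of $W$ in $Q^\alpha f\Psi$ are tight as well, because $f$ commutes asymptotically with $Q^\alpha$ and with cutoffs in $W$. Pass to a subsequence with weak limits $\mu_\infty$ and $\mu^\alpha$, and do the same for $\mathbf P$. The limit $\mu_\infty$ can be chosen before $f$. Equations (19) and (21), and rotations about $z$, give

$$
\mu_\infty=\mu^x+\mu^y+\mu^z,\qquad\mu^x=\mu^y,\qquad\int\omega\,d\mu_\infty\le1,\qquad\int\frac{d\mu^\alpha}\omega\le\frac12 .
$$

By the Cauchy–Schwarz inequality, the masses obey $|\mu^\alpha|^2\le\frac12\int\omega\,d\mu^\alpha$. So $|\mu^x|\le\frac12$, and the same holds for the mass belonging to $P^y$. By Eq. (22), the product of these two masses is at least $m^2/4$. It follows that $|\mu^x|\ge m^2/2$ and $\int\omega\,d\mu^x\ge m^4/2$, and therefore

$$
|\mu^z|^2\le\frac{1-m^4}2,\qquad\int\Big(\omega+\frac1\omega-2\Big)d\mu^x\le1-m^2 .
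$$

Concentrating $f$ near $y=1$ makes $m$ arbitrarily close to one. Thus $\mu_\infty$ is the unit mass at $\omega=1$. Since the sequence of wave numbers was arbitrary, (D) is proved.

The converse (E) is a finite-ring version of the uncertainty argument of Ref. [20]. In the ground state let $\mathcal Q=S^x[u]$ and $\mathcal P=S^y[(-1)^lu]$. Translation invariance gives

$$
\langle\mathcal Qn_z\mathcal P-\mathcal Pn_z\mathcal Q\rangle=i\sigma\langle n_z^2\rangle-i\langle\mathcal P^2+\mathcal Q^2\rangle/(N\sigma).
$$

By Eq. (8), $\langle\mathcal Q^2\rangle\le\sigma\tan(k/2)$ and $\langle\mathcal P^2\rangle\le\sigma\cot(k/2)$. Hence

$$
\frac\sigma3\langle\mathbf n^2\rangle\le2\sqrt{\sigma\tan(k/2)\,\langle\mathcal P^2\rangle}+\frac2{N\sin k}.
$$

If $\langle\mathbf n^2\rangle\ge\frac12$, this gives $\langle\mathcal P^2\rangle\ge c\sigma/k$ for $50/N\le k\le\pi/2$. Summing over these modes yields $1-\langle\mathbf n^2\rangle\ge c\eta$ for $N$ above an absolute constant. For smaller $N$, the same follows from $1-\mathbf n^2\ge(1-2/N)/(s+1)$. The intensity at $q=N/2$ is $N\sigma^2\langle\mathbf n^2\rangle$, so (E) is proved.

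Reference [4] expected the picture to extend beyond rings. Parts (A)–(D) indeed hold on hypercubic tori of dimension $d\ge2$ with even side at least four and $N$ sites. There $\eta=1/s$, the constants depend on $d$, $J$ is replaced by $dJ$, and the gap in (B) becomes $cJs/N$. In the proof, bond sums are divided by $d$, and $\cos k$ is replaced by $\gamma_k=d^{-1}\sum_i\cos k_i$, also inside $|\sin k|$ and $|\tan(k/2)|$. The argument for Eq. (5) is applied in each direction in turn. The remaining geometric estimates, used for Eq. (9) and for (D), become

$$
\sum_{k\ne\boldsymbol\pi}\frac1{1+\gamma_k}\le CN^2,\qquad\frac1N\sum_{k\ne\boldsymbol\pi}\sqrt{\frac{1-\gamma_k}{1+\gamma_k}}\le C,\qquad1\pm\gamma_k\ge\frac c{N^2}\quad(k\ne0,\boldsymbol\pi),
$$

where $\boldsymbol\pi=(\pi,\dots,\pi)$. All other steps are unchanged, with $T$ a sufficiently small multiple of $s$. Anderson's tower of states thus has the rotor form at large spin, uniformly in the volume.

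The theorem has limits. Its constants are far too crude to give numbers for Cr$_8$, where $\eta\approx1.4$. Part (D) locates the intensity of the $E$-band, but it does not count its levels or resolve their rotational splitting. The exponent $1/5$ in (A) is not claimed to be optimal. By (D), the gap in (B) is optimal for rings up to a constant times $\ln N$.

In conclusion, when $\ln N\ll s$ the lowest excitations of an even antiferromagnetic Heisenberg ring are those of a single rigid rotor, and the intensity at all other momenta is that of free spin waves. By (C) and (E), *the rotation of the Néel vector exhausts the ground state sum rule precisely when $(\ln N)/s\to0$.*

---

[1] K. L. Taft *et al.*, J. Am. Chem. Soc. **116**, 823 (1994).

[2] J. Schnack and M. Luban, Phys. Rev. B **63**, 014418 (2000).

[3] P. W. Anderson, Phys. Rev. **86**, 694 (1952).

[4] O. Waldmann, T. Guidi, S. Carretta, C. Mondelli, and A. L. Dearden, Phys. Rev. Lett. **91**, 237202 (2003); cond-mat/0310397.

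[5] O. Waldmann, Phys. Rev. B **65**, 024424 (2002).

[6] J. Dreiser *et al.*, arXiv:1001.3755; J. Ummethum *et al.*, arXiv:1206.6203; A. Furrer and O. Waldmann, Rev. Mod. Phys. **85**, 367 (2013).

[7] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[8] H.-J. Schmidt, J. Schnack, and M. Luban, cond-mat/0101228.

[9] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994); H. Tasaki, *ibid.* **174**, 735 (2019).

[10] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); E. Jordão Neves and J. Fernando Perez, Phys. Lett. A **114**, 331 (1986); T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[11] T. Momoi, cond-mat/9406077; S. Stringari, Phys. Rev. B **49**, 6710 (1994).

[12] S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401; C. Rayudu and J. Takahashi, arXiv:2607.10765.

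[13] Z. Jorquera, A. Kolla, and S. Wayland, arXiv:2610.03670.

[14] F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983); OpenAI, *The periodic spin-one Haldane gap*, preprint (2026).

[15] E. H. Lieb and P. Schupp, Phys. Rev. Lett. **83**, 5362 (1999).

[16] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton University Press, 1957), Sec. 7.1 and Table 5.

[18] D. Wei, arXiv:2609.26802. The case used here goes back to M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971); see also J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[19] Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).

[20] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991); B. S. Shastry, J. Phys. A **25**, L249 (1992).
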